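# Attraction versus Retention: Price Posting in Search Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study the Wolinsky model of sequential search when firms post their prices and consumers are *ex ante* identical. This game has no symmetric pure-strategy equilibrium, and its mixed equilibria have been regarded as intractable. If match values have a nonincreasing density and a nondecreasing hazard rate, I show that there is exactly one symmetric equilibrium, for every number of firms and every search cost at which the market is active. Firms randomize over an interval, and every quantile of the price distribution strictly falls as the search cost rises. With uniform match values, the equilibrium is explicit up to one scalar. For smooth log-concave densities, monotone or not, all posted prices lie below the frictionless price, and the symmetric equilibrium is unique when the search cost is small.

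## 1 Introduction

Shoppers often know what a product costs before they know whether they like it. A traveler sees a list of room rates and then reads about the hotels one at a time. A tenant sees rents before touring apartments. In such markets a low price *attracts* the consumer, who starts with the cheapest seller. It also *retains* her, since she becomes less willing to buy elsewhere after her visit.

The natural model of these markets is that of Wolinsky (1986), with prices observed before search. It has resisted analysis. A firm that undercuts a common price jumps to the front of the search order, so firms must randomize. But a firm's demand depends on how far its price is from each rival's price, as well as on its rank. The indifference condition is therefore an integral equation, nonlinear beyond duopoly, on an unknown support. Armstrong and Zhou (2011) remark that the framework "apparently does not lead to a tractable solution for how firms choose prices," and later work has mostly changed the model.

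This paper returns to the original model. Does it make a unique prediction? What does the price distribution look like? Do search costs raise or lower prices?

I answer these questions for every smooth match distribution with a nonincreasing density and a nondecreasing hazard rate, a class that includes the uniform and the exponential. For any number of firms and any search cost, the symmetric equilibrium is unique and has an interval as its support (Theorem 4.3). A higher search cost strictly lowers profits and every quantile of prices, and entry lowers prices as well (Theorem 4.4). For uniform match values I give the distribution explicitly (Proposition 4.5).

The starting point is the method that Au and Whitmeyer (2023) developed for competition in information at fixed prices. They describe a mixed strategy by the distribution of *effective values* it induces, and they treat the atom at a firm's reservation value separately from the mass below it. Indifference then determines the payoff as a function of the effective value, and a last step checks that some strategy induces that payoff.

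With prices as the instrument, the same separation splits the elasticity of demand into an attraction term and a retention term. The new step is a comparison principle: if rivals raise their prices while a firm's chance of undercutting each of them stays the same, the firm's demand becomes less elastic. Any two equilibria can then be compared by shifting one price distribution until it touches the other.

I discuss earlier work next and state the model in Section 2. Section 3 develops the comparison principle, which Section 4 uses to solve the game. Section 5 compares the outcome with costless search and with hidden prices. Section 6 treats non-monotone densities, and Section 7 lists what remains open. Proofs not given in the text are in the appendix.

### 1.1 Related Work

In Wolinsky (1986), Anderson and Renault (1999), and Armstrong, Vickers, and Zhou (2009), prices are hidden until the consumer visits. Li (2026) studies the existence of pure equilibria in Wolinsky's setting. With posted prices, Friedler, Fu, Karlin, and Tang (2025) formalize the failure of symmetric pure equilibria and study platform rules that restore them.

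Papers on posted prices have taken three routes around mixed strategies with continuous match values:

- Armstrong and Zhou (2011) use a Hotelling duopoly, in which match values are negatively correlated.
- Choi, Dai, and Kim (2018) and Haan, Moraga-González, and Petrikaitė (2018) add enough taste heterogeneity, known before search, to restore a pure equilibrium. They find that its price falls with the search cost, and Haan et al. find that consumers can gain.
- Ding and Zhang (2018), Obradovits and Plaickner (2022), and Au and Whitmeyer (2024) solve for mixed equilibria with discrete match values.

The closest result I know for the unmodified model is an example in the supplement to Choi, Dai, and Kim (2018), which constructs a mixed equilibrium for two firms with exponential match values. I know of no earlier uniqueness theorem or stochastic ordering of prices for this model that covers a general class of continuous distributions.

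Effective values are due to Kleinberg, Waggoner, and Weyl (2016), Armstrong (2017), and Choi, Dai, and Kim (2018). My comparison principle plays the role that log-supermodularity of demand plays in frictionless pricing (Quint 2014). Here that property fails for general changes in rivals' prices, but it survives for changes that preserve rank. Shifting one solution until it touches another is the sliding method of Berestycki and Nirenberg (1991).

## 2 The Model

A consumer with unit demand and outside option $0$ faces $n\ge2$ firms with zero production costs. Write $k=n-1$. Her match values $v_1,\dots,v_n$ are independent draws from a continuous distribution $F$, whose support has upper end $\bar v\in(0,\infty]$. Negative values are allowed. Let $\bar F=1-F$.

Throughout, $F$ has a positive, continuously differentiable density $f$ on $[0,\bar v)$, and the hazard rate $r=f/\bar F$ is nondecreasing there. The latter condition is equivalent to $f'\ge-rf$. The main results add the following.

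**Assumption 1.** The density $f$ is nonincreasing on $[0,\bar v)$.

Examples include the uniform, exponential, and half-normal distributions, and normal and logistic distributions whose mode is at most zero.

Firms simultaneously post prices $p_i\ge0$, possibly at random. The consumer sees the realized prices and searches sequentially with free recall. A visit reveals the firm's match value, is required for purchase, and costs $c\in(0,\mathbb E[v_i^+])$. She orders equally priced firms uniformly at random and searches when indifferent. Everyone is risk neutral.

A *symmetric equilibrium* is a price distribution $G$ that is a best response for a firm when its rivals use $G$ and the consumer searches optimally.

## 3 Preliminary Analysis

This section expresses demand in terms of effective values and then studies its elasticity.

### 3.1 Basics

Define $z\in(0,\bar v)$ and $a\in(0,1)$ by

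$$c=\int_z^{\bar v}\bar F(v)\,dv,\qquad a=\bar F(z).$$

Firm $i$ has reservation value $z-p_i$. By Weitzman (1979), the consumer visits firms in increasing order of price. She stops when her best available option exceeds all remaining reservation values.

The firm's *effective value* is $W_i=\min\{v_i,z\}-p_i$. I use the following result of Kleinberg, Waggoner, and Weyl (2016) and Choi, Dai, and Kim (2018). The consumer buys from a firm with the highest effective value, provided that value is nonnegative, and her expected surplus is $\mathbb E\max\{0,W_1,\dots,W_n\}$.

Call a price distribution *regular* if its cdf is Lipschitz and its support is a compact subset of $(0,\infty)$. Write $g$ for its density.

**Lemma 3.1.** *A symmetric equilibrium exists. Every symmetric equilibrium is regular, is supported in $(0,z]$, and yields positive profit.*

### 3.2 Reformulating the Game

A rival who uses a regular $G$ induces the effective-value distribution

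$$H(w)=F(w)+\int_0^{z-w}f(w+q)\,[1-G(q)]\,dq+a\,[1-G(z-w)],\qquad w\in[0,z].\tag{1}$$

This function is positive and Lipschitz. Almost everywhere,

$$H'(w)=\psi(w)+a\,g(z-w),\qquad\text{where}\quad\psi(w)=\int_0^{z-w}f(w+q)\,dG(q).$$

A firm with effective value $w\ge0$ sells with probability $\Pi(w)=H(w)^k$. Put $\omega=kH^{k-1}$, so that $\Pi'=\omega H'$. Integrals against $d\Pi$ always include an atom of size $\Pi(0)$ at zero.

A firm charging $p\in(0,z]$ has reservation value $x=z-p$, and its effective value has an atom of size $a$ there. Its demand is

$$D(p)=a\Pi(x)+\int_0^x\Pi(w)f(w+p)\,dw=\int_{[0,x]}\bar F(w+p)\,d\Pi(w).\tag{2}$$

### 3.3 Attraction versus Retention

Differentiating (2) gives, almost everywhere,

$$-D'(p)=a^2\omega(x)g(p)+N(p),\qquad N(p)=a\omega(x)\psi(x)+\int_{[0,x]}f(w+p)\,d\Pi(w).\tag{3}$$

The first term is attraction. A price cut overtakes a rival at a rate proportional to $g(p)$. This changes the purchase only if both products would have ended the search, which explains the factor $a^2$. The term $N$ is retention: the sales gained with the search order held fixed.

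It helps to treat the density at the firm's own price as a separate variable $\gamma\ge0$. Define

$$\sigma(p;G)=\frac{N(p)}{D(p)},\qquad \rho(p,\gamma;G)=\frac{a^2\omega(x)\gamma+N(p)}{D(p)}.$$

Then $-D'/D=\rho(p,g(p);G)$ almost everywhere, $\rho$ is increasing in $\gamma$, and $\sigma$ is Lipschitz in $p$. Let $G^\delta(q)=G(q-\delta)$ be $G$ shifted up by $\delta$.

**Lemma 3.2.** *Let $G$ be regular, $p\in(0,z]$, and $\gamma\ge0$.*

*(i) If $0\le\delta\le z-p$, then $\rho(p+\delta,\gamma;G^\delta)\ge\rho(p,\gamma;G)$.*

*(ii) Under Assumption 1, if $\tilde G$ is regular, $\tilde G\le G$ everywhere, and $\tilde G(p)=G(p)$, then $\rho(p,\gamma;\tilde G)\le\rho(p,\gamma;G)$.*

*(iii) Under Assumption 1, $\sigma(\cdot\,;G)$ is nondecreasing on $(0,z]$.*

Part (i) says that a common price increase makes demand more elastic, because the outside option becomes more competitive. Part (ii) is the comparison principle. Part (iii) says that retention matters more, relative to demand, at higher prices.

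## 4 The Symmetric Equilibrium in Competition over Prices

Assumption 1 holds throughout this section. I first describe the form of an equilibrium and then show that only one distribution has that form.

**Lemma 4.1.** *A distribution $G$ is a symmetric equilibrium if and only if it is regular, its support is an interval $[\ell,h]\subset(0,z]$, it has density*

$$g(p)=\frac{D(p)}{a^2\omega(z-p)}\left(\frac1p-\sigma(p;G)\right),\qquad p\in[\ell,h],\tag{4}$$

*and either $h=z$ or $g(h)=0$. This density is continuous on $[\ell,h]$ and positive on $[\ell,h)$.*

Indifference requires demand to have unit elasticity. Retention supplies part of that elasticity, and the rivals' density supplies the rest. At an interior top price, retention must supply all of it, since a firm that is already last cannot fall further in the order.

The next lemma compares equilibria $G_1$ and $G_2$ of two markets with the same $F$. The markets may differ in $c$ or $n$, or they may coincide. Subscripts indicate the market. Let $Q_i:[0,1]\to[\ell_i,h_i]$ be the quantile function of $G_i$, which is continuous by Lemma 4.1.

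**Lemma 4.2.** *Suppose $z_2\le z_1$, and let $\delta=\max_t\,[Q_2(t)-Q_1(t)]$. If $\delta>0$, or if $\delta=0$ and $z_2<z_1$, then some $p_1\in[\ell_1,h_1]$ satisfies $p_1+\delta\le z_2$ and*

$$\rho_2(p_1,g_1(p_1);G_1)\le\frac1{p_1+\delta}.$$

*Proof.* Let $t$ attain the maximum, and put $p_i=Q_i(t)$ and $\gamma=g_1(p_1)$. Then $G_1^\delta\le G_2$, with equality at $p_2=p_1+\delta$.

If $t<1$, taking right derivatives at $p_2$ gives $g_2(p_2)\ge\gamma$. If $t=1$, then $h_1=h_2-\delta<z_1$, so $\gamma=0$ and the same inequality holds. Equation (4) and parts (ii) and (i) of Lemma 3.2 now give

$$\frac1{p_2}=\rho_2(p_2,g_2(p_2);G_2)\ge\rho_2(p_2,\gamma;G_2)\ge\rho_2(p_2,\gamma;G_1^\delta)\ge\rho_2(p_1,\gamma;G_1).\qquad\blacksquare\tag{5}$$

Suppose one market had two distinct symmetric equilibria. Label them so that $\delta>0$. The last term of (5) equals $1/p_1$, so $p_2\le p_1$, a contradiction. Together with Lemma 3.1, this proves the main result.

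**Theorem 4.3.** *Under Assumption 1, for every $n\ge2$ and every $c\in(0,\mathbb E[v_i^+])$, there is exactly one symmetric equilibrium. It has the form described in Lemma 4.1.*

Lemma 4.2 also orders the equilibria of different markets.

**Theorem 4.4.** *Under Assumption 1:*

*(i) Every quantile of the equilibrium price distribution, including both endpoints, is strictly decreasing in $c$. So is profit.*

*(ii) Every quantile is nonincreasing in $n$.*

A higher search cost makes position in the order more valuable, which strengthens attraction. It also enlarges the demand of a firm that is already cheap, which tempts that firm to raise its price. The proof uses (4) to show that the first effect prevails at every price in the support.

### 4.1 Uniform Match Values

Let $F$ be uniform on $[0,1]$, so that $a=\sqrt{2c}$ and $z=1-a$. As in Au and Whitmeyer (2023), one can solve first for the payoff in effective values and then recover the strategy that induces it.

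Fix a candidate mean price $\mu\in(0,z)$, and define

$$S_0(p)=\mu+z-p,\qquad\Delta(p)=aS_0(p)^k+\frac{S_0(p)^n-\mu^n}{n}.$$

Here $\Delta$ is the demand of a firm that is sure to be last. Let $h$ maximize $p\Delta(p)$ on $[0,z]$, and let $\pi$ be the maximum. For $p\in(0,h]$, set

$$S(p)=\left[e^{-(h-p)/a}S_0(h)^k+\frac\pi a\int_p^h\frac{e^{-(t-p)/a}}{t^2}\,dt\right]^{1/k}.\tag{6}$$

With $y=S-S_0$, set

$$G_\mu(p)=\max\left\{0,\;1-\frac{y(p)}a-\frac1{a^2}\int_p^he^{(t-p)/a}\,y(t)\,dt\right\},\tag{7}$$

and let $G_\mu=1$ above $h$.

**Proposition 4.5.** *Each $G_\mu$ is a regular distribution. Exactly one $\mu\in(0,z)$ is the mean of its own $G_\mu$, and that $G_\mu$ is the symmetric equilibrium. Profit is $\pi$, and $\Pi(z-p)=S(p)^k$ on the support.*

## 5 Two Benchmarks

Attraction disappears if search is free or if prices are hidden. This section shows that either change raises prices above every price charged in the main model. I replace Assumption 1 with a condition that allows hump-shaped and increasing densities.

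**Assumption 2.** $F$ has a log-concave density on $\mathbb R$, and $f'$ is bounded on $[0,\bar v)$.

The density is then bounded and unimodal, and both $F$ and $\bar F$ are log-concave (Bagnoli and Bergstrom 2005).

### 5.1 Costless Search

With $c=0$, the game is that of Perloff and Salop (1985) with an outside option. Let $Y=\max\{p,v_2,\dots,v_n\}$ and

$$\rho^*(p)=\frac{\mathbb E f(Y)}{\mathbb E\bar F(Y)}.$$

The symmetric first-order condition $p\rho^*(p)=1$ has a unique solution $p^*$. This is an equilibrium price because demand is log-concave (Caplin and Nalebuff 1991).

**Proposition 5.1.** *Fix $n$ and let Assumption 2 hold.*

*(i) For every $c$, all prices in the support of any symmetric equilibrium are strictly below $p^*$.*

*(ii) As $c\to0$, the supports of all symmetric equilibria converge to $\{p^*\}$.*

*(iii) There is $\kappa>0$ such that, for small $c$, consumer surplus in any symmetric equilibrium is at least its frictionless level plus $\kappa a-nc$. If $r$ is unbounded, the consumer therefore strictly prefers every sufficiently small positive search cost to none.*

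In the uniform case, the gain from lower prices is at least of order $\sqrt c$, while the direct loss is at most $nc$.

### 5.2 Hidden Prices

Suppose the consumer learns a price only on visiting, searches in random order, and expects the price $p\le z$ at every unvisited firm. As in Wolinsky (1986), a small deviation to $p'$ yields demand

$$\frac{1-F(z)^n}{na}\,\bar F(z+p'-p)+\int_p^zF(v)^kf(v+p'-p)\,dv.$$

After integration by parts, the first-order condition is

$$\frac1p=\frac{\mathbb E\big[r(\min\{Y,z\})\bar F(Y)\big]}{\mathbb E\bar F(Y)}.$$

The right side is at most $\rho^*(p)$, which gives the familiar bound $p\ge p^*$. By Proposition 5.1(i), even the highest posted price is below the price in any such hidden-price equilibrium.

## 6 An Extension

If $f$ increases somewhere, parts (ii) and (iii) of Lemma 3.2 acquire an error term. The appendix bounds this error explicitly. For log-concave densities it vanishes with the search cost, and the sliding argument has enough slack to absorb it.

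**Proposition 6.1.** *Fix $n$ and let Assumption 2 hold. For all sufficiently small $c>0$, there is exactly one symmetric equilibrium, and it has the form described in Lemma 4.1.*

## 7 Discussion and Concluding Remarks

The posted-price Wolinsky model makes a sharp prediction without any added heterogeneity. Identical firms charge dispersed prices, and search frictions push the whole distribution down. The finding that search costs lower posted prices thus does not depend on the devices used to restore pure strategies.

The results have two limits. First, I consider only symmetric equilibria. Second, uniqueness at every search cost and the orderings in Theorem 4.4 rest on Assumption 1, which excludes markets where all match values lie well above the outside option. Under Assumption 2, existence and the price ceiling hold at every search cost, but I prove uniqueness only at small ones. Whether log-concavity always suffices remains open.

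## Appendix A: Proofs for Sections 3–6

### A.1 Proof of Lemma 3.1

The existence argument is a grid approximation in the manner of Dasgupta and Maskin (1986). Let $G$ be a symmetric equilibrium with profit $\pi$, either of the original game or of the finite game whose prices are the multiples of $z/2^j$ in $[0,z]$, with $j\ge1$.

Take any feasible price $p_0\in(0,z/2]$; on the grid, take $p_0=z/2$. A firm charging $p_0$ sells whenever its match value is at least $2p_0$ and all rivals' values are below $p_0$. Hence

$$\pi\ge\pi_0:=p_0\bar F(2p_0)F(p_0)^k>0,$$

and all best responses lie in $[\pi_0,z]$.

Let $p$ be a best response and let $p'\in[\pi_0/2,p)$ be feasible. Cutting the price from $p$ to $p'$ never loses a sale. Consider the event that the firm and one designated rival both have values at least $z$, that rival's price lies in $(p',p]$, and all other rivals have values below $\pi_0$. On this event, the cut gains a sale with probability at least $1/2$. Therefore

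$$\tfrac12a^2F(\pi_0)^{k-1}[G(p)-G(p')]\le D(p')-D(p)\le\frac\pi{p'}-\frac\pi p\le\frac{2(p-p')}{\pi_0}.$$

Since $G$ is concentrated on best responses, for every feasible $p'\ge\pi_0/2$ and every $p''>p'$,

$$G(p'')-G(p')\le\frac{C_0}{a^2}(p''-p'),\qquad C_0=\frac4{\pi_0F(\pi_0)^{k-1}}.\tag{A1}$$

In the original game, this proves regularity.

Each finite game has a symmetric equilibrium $G_j$ (Nash 1951). By (A1), a subsequence converges uniformly to a regular $G$. If feasible prices $p_j\le z$ converge to $p>0$, the corresponding demands converge to $D(p)$. This follows from (1) and (2), because the probability of ties vanishes.

Every point of the support of $G$ is a limit of best responses, and every price in $(0,z]$ is a limit of feasible prices. So $G$ is an equilibrium. $\blacksquare$

The same limit argument applies when $z$ varies instead of the grid. If $z_j\to z\in(0,\bar v)$, any sequence of corresponding equilibria has a subsequence converging uniformly to an equilibrium at $z$.

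### A.2 Proof of Lemma 3.2

The proof has four steps. Claim A.1 establishes two sign conditions. Claim A.2 uses them to bound a linear functional $L$. Claims A.3 and A.4 identify $L$ with the derivatives relevant to parts (ii) and (iii). None of the claims uses Assumption 1.

Given a price $p$, a number $\rho$, and a function $\Pi$, write

$$m(w)=f(w+p)-\rho\bar F(w+p),\qquad\Lambda(w)=\int_0^w\Pi(s)m'(s)\,ds.$$

**Claim A.1.** *Let $\Pi$ be positive, continuous, and nondecreasing on $[0,x]$, where $x+p<\bar v$. If $\int_{[0,x]}m\,d\Pi\le0$, then $m'(0)\ge0$ and $\Lambda\ge0$ on $[0,x]$. If also $x=z-p$, then $f(z)\Lambda+a\Pi m'\ge0$ on $[0,x]$.*

*Proof.* The sign of $m(w)$ is that of $r(w+p)-\rho$, so it can change only from negative to positive. Hence $\int_{[0,w]}m\,d\Pi\le0$ for every $w\le x$. In particular, $m(0)\le0$. Integration by parts and $f'\ge-rf$ give

$$\Lambda(w)=\Pi(w)m(w)-\int_{[0,w]}m\,d\Pi\ge\Pi(w)m(w),\qquad m'(w)\ge-r(w+p)m(w).$$

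If $m(w)\le0$, then $m\le0$ and $m'\ge0$ on $[0,w]$, and the conclusions follow. If $m(w)>0$, then $\Lambda(w)>0$. When $x=z-p$, we also have $a\,r(w+p)\le a\,r(z)=f(z)$, so at $w$,

$$a\Pi m'\ge-f(z)\Pi m\ge-f(z)\Lambda.\qquad\blacksquare$$

Now fix $(p,\gamma,G)$, and put $x=z-p$, $\rho=\rho(p,\gamma;G)$, and $T=a\gamma+\psi(x)$. By definition of $\rho$,

$$\rho D=a\omega(x)T+f(z)\Pi(x)-\int_0^x\Pi(w)f'(w+p)\,dw.\tag{A2}$$

Equivalently, $\int_{[0,x]}m\,d\Pi=-a\omega(x)T\le0$. So Claim A.1 applies, and

$$\Lambda(x)=\Pi(x)m(x)+a\omega(x)T.\tag{A3}$$

For bounded measurable $u\ge0$, let $b(w)=\int_0^{z-w}f(w+q)u(q)\,dq$ and

$$
\begin{aligned}
L[u]={}&\frac{b(x)}{H(x)}\big[k\Lambda(x)-a\omega(x)T\big]+a\omega(x)\int_0^pf'(x+q)u(q)\,dq\\
&-k\int_0^x\frac{\Pi(w)m'(w)}{H(w)}\big[b(w)+a\,u(z-w)\big]\,dw.
\end{aligned}
$$

Let $d(w,q)=\big[f'(w+q)-f(w+q)\psi(w)/H(w)\big]^+$ if $w+q\le z$, and let $d(w,q)=0$ otherwise. Define the error term

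$$\mathcal E(q)=\frac1{D(p)}\left[k\int_0^x\frac{\Lambda(w)}{H(w)}\,d(w,q)\,dw+a\omega(x)\,d(x,q)\right].\tag{A4}$$

Under Assumption 1, $d=0$ and hence $\mathcal E=0$.

**Claim A.2.** $L[u]\le D(p)\int\mathcal E(q)u(q)\,dq$.

*Proof.* We have $\Pi m'=\Lambda'$ and $\Lambda(0)=0$. Also, almost everywhere,

$$b'(w)=\int_0^{z-w}f'(w+q)u(q)\,dq-f(z)u(z-w).$$

Integrating $\Lambda'b/H$ by parts gives

$$
\begin{aligned}
L[u]={}&-k\int_0^x\frac{f(z)\Lambda(w)+a\Pi(w)m'(w)}{H(w)}\,u(z-w)\,dw\\
&+k\int_0^x\frac{\Lambda(w)}{H(w)}\int_0^{z-w}\Big[f'(w+q)-f(w+q)\frac{H'(w)}{H(w)}\Big]u(q)\,dq\,dw\\
&+a\omega(x)\int_0^p\Big[f'(x+q)-f(x+q)\frac T{H(x)}\Big]u(q)\,dq.
\end{aligned}
$$

The first line is nonpositive by Claim A.1. For the other two, use $\Lambda\ge0$, $H'\ge\psi$, and $T\ge\psi(x)$. $\blacksquare$

**Claim A.3.** *Let $G$ and $\tilde G$ be regular, with $u=G-\tilde G\ge0$ and $u(p)=0$. Along $G_t=G-tu$, $t\in[0,1]$, we have $D\,\partial_t\rho(p,\gamma;G_t)=L[u]$, where $D$ and $L$ are evaluated at $G_t$.*

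*Proof.* Dots denote derivatives in $t$. By (1), $\dot H(w)=b(w)+a\,u(z-w)$. Since $u(p)=0$, we have $\dot H(x)=b(x)$, and integration by parts gives $\dot T=\int_0^pf'(x+q)u(q)\,dq$. Differentiating (2) and (A2),

$$D\dot\rho=a\dot\omega(x)T+m(x)\dot\Pi(x)+a\omega(x)\dot T-\int_0^x\dot\Pi\,m'\,dw.$$

Substitute $\dot\Pi=k\Pi\dot H/H$ and $\dot\omega=(k-1)\omega\dot H/H$. By (A3), the first two terms sum to the first term of $L[u]$. The other terms match directly. $\blacksquare$

**Claim A.4.** *For almost every $p$, taking $\gamma=g(p)$, we have $D\sigma'=\Pi(0)m'(0)-L[g]$.*

*Proof.* Almost everywhere, $H'(x)=T$ and $\psi'(x)=\int_0^pf'(x+q)\,dG(q)-f(z)g(p)$. With $\omega$, $\psi$, and $H$ evaluated at $x$, differentiating (3) gives

$$N'=-\frac{a(k-1)\omega T\psi}H-a\omega\int_0^pf'(x+q)\,dG(q)-f(z)\omega\psi+\int_{[0,x]}f'(w+p)\,d\Pi.\tag{A5}$$

Since $D\sigma'=N'+\rho N$, equation (A3) yields

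$$D\sigma'=-\frac\psi H\big[k\Lambda(x)-a\omega T\big]-a\omega\int_0^pf'(x+q)\,dG(q)+\int_{[0,x]}m'\,d\Pi.$$

For $u=g$ we have $b=\psi$ and $b(w)+a\,u(z-w)=H'(w)$. So the right side is $\Pi(0)m'(0)-L[g]$. $\blacksquare$

Combining the claims gives

$$\partial_t\rho(p,\gamma;G_t)\le\int\mathcal E(q)u(q)\,dq,\qquad\sigma'(p)\ge-\int\mathcal E(q)\,dG(q).\tag{A6}$$

Under Assumption 1 both right sides vanish, which proves parts (ii) and (iii).

For part (i), shifting $G$ by $\delta$ replaces $H(w)$ and $\psi(w)$ by $H(w+\delta)$ and $\psi(w+\delta)$. Thus $\rho_\delta:=\rho(p+\delta,\gamma;G^\delta)$ is the ratio of the right side of (A2) to the first expression in (2), with both integrals starting at $\delta$ instead of $0$. Its derivative in $\delta$ has the sign of $f'(p+\delta)+\rho_\delta f(p+\delta)$. By (2) and (3), $\rho_\delta\ge r(p+\delta)$, so this is nonnegative. $\blacksquare$

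### A.3 Proof of Lemma 4.1

For any regular $G$, almost everywhere on $(0,z)$,

$$\big(\log pD(p)\big)'=\frac1p-\sigma(p)-\frac{a^2\omega(z-p)g(p)}{D(p)}.\tag{A7}$$

By Lemma 3.2(iii), the continuous function $1/p-\sigma(p)$ is strictly decreasing.

Let $G$ be an equilibrium. It is regular, so profit is continuous on $(0,z]$ and is maximized at every point of the support. Let $\ell$ and $h$ be the endpoints of the support. On a gap in the support, (A7) would make log profit strictly concave with equal values at the two ends. Prices inside the gap would then earn more. Hence the support is $[\ell,h]$.

Setting (A7) to zero gives (4). As $g\ge0$, we have $\sigma(h)\le1/h$, and therefore $g>0$ on $[\ell,h)$. If $h<z$, deviations just above $h$ are unprofitable only if $\sigma(h)\ge1/h$. So $g(h)=0$.

Conversely, suppose $G$ satisfies the stated conditions. By (A7), profit is increasing below $\ell$, constant on $[\ell,h]$, and decreasing on $[h,z]$. Prices above $z$ earn nothing. $\blacksquare$

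The necessity argument uses only that $1/p-\sigma(p)$ is strictly decreasing on $[\ell,h]$.

### A.4 Proof of Theorem 4.4

Part (i) rests on the following claim.

**Claim A.5.** *Let $G$ be the equilibrium and let $p\in[\ell,h]$. Holding $G$, $p$, and $\gamma=g(p)$ fixed, $\partial_z\rho<0$.*

*Proof.* **Step 1: the derivative.** As $z$ varies, the total derivatives of $a$, $H(x)$, and $\psi(x)$ are $-f(z)$, $\psi(x)$, and $\int_0^pf'(x+q)\,dG(q)$. For almost every fixed $w$, $\partial_zH(w)=-a\,g(z-w)$.

Put $M(t)=\omega(z-t)g(t)$ and $I=\int_p^zM(t)\,m'(z-t)\,dt$. Below, $\omega$, $\psi$, and $H$ without arguments are evaluated at $x$. Differentiating (2) and (A2) gives

$$\frac Da\,\partial_z\rho=-2f(z)M(p)+\omega\psi\Big[\frac{(k-1)T}H-\rho\Big]+\omega\int_0^pf'(x+q)\,dG(q)+I.\tag{A8}$$

This formula does not require $G$ to be an equilibrium. Its third term is nonpositive by Assumption 1.

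**Step 2: the second term.** Let $J=D-a\Pi(x)$ and $\beta=k\psi/H$. Under Assumption 1, $\psi(\cdot)$ is nonincreasing, so $\omega(w)\psi(w)\ge\beta\Pi(w)$ for $w\le x$. By (3),

$$\rho D\ge a\omega T+\beta J=\frac kH\,(TD-a\gamma J).$$

Hence the second term of (A8) is at most $M(p)\,a\beta J/D-\omega\psi T/H$.

Define $\theta$ by $\theta D=a\int_p^hM(t)\bar F(z+p-t)\,dt$. By (2),

$$(1-\theta)D=\bar F(p)\Pi(0)+\int_0^x\bar F(w+p)\,\omega(w)\psi(w)\,dw,$$

so $0\le\theta<1$. Since $af(v)\le f(z)\bar F(v)$ for $v\in[0,z]$, we get $a\beta J\le f(z)(1-\theta)D$. Thus

$$\frac Da\,\partial_z\rho\le I-(1+\theta)f(z)M(p)-\frac{\omega\psi T}H.\tag{A9}$$

**Step 3: the integral $I$.** In equilibrium $\rho=1/p$, so $m'(z-t)=f'(z+p-t)+f(z+p-t)/p$. There are three cases.

Suppose $p\le h/2$. Since $\sigma(p)\le\sigma(h)\le1/h$, equation (4) gives $M(p)\ge D/(2a^2p)$. Using $f'\le0$ and $af\le f(z)\bar F$,

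$$I\le\frac{f(z)\theta D}{a^2p}\le2\theta f(z)M(p).$$

As $\theta<1$, the right side of (A9) is negative.

Suppose $h/2<p<h$. Let $\pi$ be equilibrium profit. By (4), $t^2M(t)=\pi[1-t\sigma(t)]/a^2$, which is nonnegative and nonincreasing on $[p,h]$. The function $e^{t/p}/t^2$ decreases for $t<2p$. So $M(t)e^{(t-p)/p}$ is nonnegative and nonincreasing on $[p,h]$.

Let $A(t)=e^{-(t-p)/p}f(z+p-t)>0$. By the second mean value theorem, for some $\xi\in[p,h]$,

$$I=\int_p^hM(t)e^{(t-p)/p}\,[-A'(t)]\,dt=M(p)\,[A(p)-A(\xi)]<f(z)M(p).$$

Again the right side of (A9) is negative.

Finally, if $p=h$, then $I=0$ and $T\ge\psi>0$, which gives the same conclusion. $\blacksquare$

*Part (i).* Fix $z_1$ and its equilibrium $G_1$. With $G=G_1$ and $\gamma=g_1(p)$, the right side of (A8) is continuous on the compact set $\{(p,z):p\in[\ell_1,h_1],\ p\le z\le z_1\}$. It is negative at $z=z_1$. Hence, for all $z_2<z_1$ close enough to $z_1$,

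$$\rho_2(p,g_1(p);G_1)>\frac1p\qquad\text{for every }p\in[\ell_1,h_1]\text{ with }p\le z_2.$$

Lemma 4.2 then rules out $\delta\ge0$. So every quantile is strictly lower at $z_2$.

By uniqueness and the remark ending Section A.1, the equilibrium cdf is continuous in $z$. Consider the largest interval with right endpoint $z_1$ on which equilibrium prices are stochastically no higher than under $G_1$. If its left endpoint were positive, continuity would place that endpoint in the interval, and the local result would extend the interval further. So the interval is $(0,z_1]$.

Since $z_1$ was arbitrary, all quantiles are nondecreasing in $z$, and the local result makes this strict. As $z$ is strictly decreasing in $c$, the price comparison follows.

For profit, let $z_2<z_1$. At the price $h_2$, against $G_2$, we have $\partial_zD=a\omega(x)\psi(x)>0$ for $z\ge z_2$. Demand also rises with rivals' prices. Therefore

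$$\pi_2=h_2D(h_2;G_2,z_2)<h_2D(h_2;G_2,z_1)\le h_2D(h_2;G_1,z_1)\le\pi_1.$$

*Part (ii).* Treat $k\ge1$ as a real parameter, with $H$ fixed. By (2), (A2), (A3), and Claim A.1,

$$D\,\partial_k\rho=\frac{a\omega(x)T}k+\Lambda(x)\log H(x)-\int_0^x\Lambda'\log H\,dw=\frac{a\omega(x)T}k+\int_0^x\Lambda\,\frac{H'}H\,dw\ge0.$$

If market 2 has more firms, then $\rho_2(p,g_1(p);G_1)\ge1/p$ on $[\ell_1,h_1]$. Lemma 4.2 rules out $\delta>0$. $\blacksquare$

### A.5 Proof of Proposition 4.5

**The construction is well defined.** The function $s^k(a+s/n)$ is log-concave in $s>0$. Subtracting a positive constant preserves log-concavity where the difference is positive. So $p\Delta(p)$ is strictly log-concave, and $h$ is unique.

Put $B(s)=aks^{k-1}+s^k$, so that $\Delta'=-B(S_0)$. At $p=z$, the derivative of $p\Delta(p)$ is $a\mu^k-zB(\mu)<0$. Thus $h<z$. With $s=S_0(h)$, the first-order condition gives

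$$\pi=h^2B(s),\qquad h=\frac{\Delta(h)}{B(s)}\le\frac sk.$$

Equation (6) is the solution of

$$S^k-a(S^k)'=\frac\pi{p^2},\qquad S(h)=s.\tag{A10}$$

Hence $akS^{k-1}y'=B(S)-\pi/p^2$, and $y'$ has the sign of $\varphi(p)=\log[p^2B(S(p))/\pi]$. At any zero of $\varphi$ where $S\ge s$, we have $S'=-1$ and

$$\varphi'=\frac2p-\frac{B'(S)}{B(S)}\ge\frac2h-\frac ks>0.$$

Since $\varphi(h)=0$, it follows that $\varphi<0$ just below $h$. At a largest zero below $h$, we would have $y\ge0$, hence $S\ge s$ and $\varphi'>0$. This is impossible because $\varphi$ is negative just to the right of that zero.

So $y$ is strictly decreasing on $(0,h]$. Also $y(h)=y'(h)=0$, and $y(p)\to\infty$ as $p\to0$. Therefore (7) defines a regular distribution with interval support and zero density at $h$.

**Fixed points are equilibria, and conversely.** For a regular $G$ with mean $\mu$ and support in $(0,z]$, equation (1) reads

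$$H(z-p)=S_0(p)+a[1-G(p)]-\int_p^z[1-G(t)]\,dt.\tag{A11}$$

At and above the top of the support, therefore, $D=\Delta$ and $\sigma=B(S_0)/\Delta$.

Suppose $G$ is the equilibrium. Its top price cannot be $z$, because $\sigma(z)>1/z$. By Lemma 4.1, the top price satisfies $p\sigma(p)=1$, so it is $h$, and profit is $\pi$. Differentiating $D(p)=\pi/p$ shows that $H(z-p)$ solves (A10) on the support and hence equals $S(p)$ there. Solving the linear equation (A11) for $G$ gives (7). Thus $G=G_\mu$.

Conversely, suppose $G_\mu$ has mean $\mu$. Then (A11) gives $H(z-p)=S(p)$ on its support. By (A10) and $D(h)=\pi/h$, profit is constant there, which is (4). Since the density vanishes at $h$, Lemma 4.1 shows that $G_\mu$ is an equilibrium. By Theorem 4.3, there is exactly one such $\mu$. $\blacksquare$

### A.6 Proof of Proposition 5.1

We have $\rho^*\ge r$, and the derivative of $\rho^*$ has the sign of $f'+\rho^*f\ge0$. Moreover, $p\,r(p)>1$ for $p$ close enough to $\bar v$. So $p\rho^*(p)$ increases strictly from $0$ and crosses $1$ once.

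Fix $p\in(0,\bar v)$. Let $\Pi^*(w)=F(w+p)^k$, and define $m$ and $\Lambda^*$ as in Section A.2, using $\rho=\rho^*(p)$ and $\Pi^*$. The integral of $m$ against $d\Pi^*$ over $[0,\bar v-p)$ is zero. By single crossing, its integral over each $[0,x]$ is nonpositive, and Claim A.1 gives $\Lambda^*\ge0$.

For any $\Pi=R\,\Pi^*$ with $R$ Lipschitz on $[0,x]$, two integrations by parts give

$$\int_{[0,x]}m\,d\Pi=R(x)\int_{[0,x]}m\,d\Pi^*+\int_0^x\Lambda^*R'\,dw.\tag{A12}$$

*Part (i).* Let $h$ be the top of an equilibrium support. Since prices just below $h$ earn no more, (A7) implies $\sigma(h)\le1/h$. It suffices to show that $\sigma(h)>\rho^*(h)$.

Take $p=h$ and $x=z-h$. On $[0,x]$ we have $H(w)=\int F(w+q)\,dG(q)$, with $q\le h$. Log-concavity of $F$ makes $R$ nondecreasing and gives $\psi(x)/H(x)\ge f(z)/F(z)$. By (A12), $N(h)-\rho D(h)\ge R(x)X(z)$, where

$$X(v)=\bar F(v)\,(F^k)'(v)+\int_{[0,v-h]}m\,d\Pi^*,\qquad v\in[h,\bar v).$$

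Here $X(v)\to0$ as $v\to\bar v$. Also $X'=\bar F\,(F^k)'\,(\lambda-\rho)$, where $\lambda=(k-1)f/F+f'/f$ is nonincreasing.

If $\lambda(z)<\rho$, then $X$ decreases strictly to zero on $[z,\bar v)$, so $X(z)>0$. Otherwise $X$ is nondecreasing on $[h,z]$, and $kf(h)/F(h)\ge\lambda(h)\ge\rho$. Then

$$X(z)\ge X(h)=\bar F(h)F(h)^k\Big[\frac{kf(h)}{F(h)}+r(h)-\rho\Big]>0.$$

In both cases $\sigma(h)>\rho^*(h)$, so $h<p^*$.

*Part (ii).* Take any sequence of equilibria with $c\to0$. Fixing $p_0$ in Section A.1 makes $\pi_0$ and $C_0$ independent of $c$. Along a subsequence, the lowest prices converge to some $\ell>0$, and the distributions converge weakly to some $G_0$ supported in $[\ell,p^*]$.

Demand differs from frictionless demand by at most $na$, which tends to zero. Hence $\ell$ maximizes $p\int\bar F(w+p)\,d\Pi_0(w)$, where $\Pi_0(w)=[\int F(w+q)\,dG_0(q)]^k$. Its right derivative at $\ell$ is nonpositive, so

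$$\int\bar F(w+\ell)\,d\Pi_0\le\ell\int f(w+\ell)\,d\Pi_0.$$

Apply (A12) with $p=\ell$ and $\Pi=\Pi_0$. Now $q\ge\ell$, so $R$ is nonincreasing. Letting $x\to\bar v-\ell$ gives $\int m\,d\Pi_0\le0$. The two inequalities imply $\ell\rho^*(\ell)\ge1$, and so $\ell=p^*$.

*Part (iii).* For small $c$ we have $h<p^*<z$. Optimality of $h$ from both sides gives $N(h)=\pi/h^2$.

By (A1), $aT\le C_0+\sup f$. Also $H\ge F(\pi_0)$. Equation (A5) therefore bounds $|N'|$ uniformly in $c$. Almost everywhere on the support, $a^2\omega(z-p)g(p)=\pi/p^2-N(p)$. Hence $g(p)\le C(h-p)/a^2$, with $C$ independent of $c$.

It follows that prices are below $h-a/\sqrt C$ with probability at least $1/2$. The mean price $\mu$ is thus at most $p^*-a/(2\sqrt C)$.

Let $V(p)=\mathbb E(\max_iv_i-p)^+$. Since $W_i=v_i-p_i-(v_i-z)^+$ and $\mathbb E(v_i-z)^+=c$, Jensen's inequality in the price vector gives

$$\mathbb E\max\{0,W_1,\dots,W_n\}\ge V(\mu)-nc\ge V(p^*)+[1-F(p^*)^n](p^*-\mu)-nc.$$

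This is the stated bound. Finally, $c=\int_z^{\bar v}(f/r)\,dv\le a/r(z)$, so $c/a\to0$ when $r$ is unbounded. $\blacksquare$

### A.7 Proof of Proposition 6.1

By Proposition 5.1, there is $\eta=\eta(c)\to0$ such that all equilibria are supported in $[p^*-\eta,p^*]$. Let $K=[p^*-\eta,p^*+\eta]$. Let $\varepsilon(c)$ be the supremum of $\mathcal E(q)$ over regular $G$ supported in $K$, over $p,q\in K$, and over $\gamma\in[0,C_0/a^2]$.

**The error vanishes.** On this set, $D\ge\bar F(p^*+\eta)F(p^*-\eta)^k$ is bounded away from zero. So $\rho$ is bounded. So is $\Lambda/H$, since

$$\frac{\Lambda}{H}\le\int_0^x|m'|\,dw\le2\sup f+\rho.$$

The second term in brackets in (A4) is at most $ak\sup|f'|$, which tends to zero.

For the first term, put $v=w+q$. We always have $d(w,q)\le f'(v)^+$, which is integrable because $f$ is bounded and unimodal. If $v+2\eta\le z$, log-concavity of $F$ gives $\psi(w)/H(w)\ge f(v+2\eta)/F(v+2\eta)$, so

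$$d(w,q)\le\Big[f'(v)-f(v)\frac{f(v+2\eta)}{F(v+2\eta)}\Big]^+.$$

For each fixed $v\in(0,\bar v)$, this bound applies once $c$ is small. It converges to $[f'(v)-f(v)^2/F(v)]^+=0$. As functions of $v$, these bounds do not depend on $G$, $p$, $q$, or $\gamma$. Dominated convergence gives $\varepsilon(c)\to0$.

**Uniqueness.** Take $c$ small enough that $\varepsilon(c)<1/(p^*)^2$. In any equilibrium, (A1) and (A6) give $\sigma'\ge-\varepsilon(c)$ on $[\ell,h]$. So $1/p-\sigma(p)$ is strictly decreasing there, and the necessity part of Lemma 4.1 applies.

Suppose $G_1\ne G_2$ are equilibria, labeled so that their means satisfy $\mu_2\ge\mu_1$. Then $\delta=\max(Q_2-Q_1)$ lies in $(0,\eta]$. Choose $p_1$, $p_2$, and $\gamma$ as in the proof of Lemma 4.2. The function $u=G_2-G_1^\delta$ is nonnegative, vanishes at $p_2$, and satisfies

$$\int u\,dq=\delta+\mu_1-\mu_2\le\delta.$$

All mixtures of $G_2$ and $G_1^\delta$ are supported in $K$. By (A6), the second inequality in (5) holds up to an error of $\varepsilon(c)\delta$. The other steps of (5) do not use Assumption 1. Therefore

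$$\frac1{p_2}\ge\frac1{p_1}-\varepsilon(c)\,\delta.$$

This says that $\varepsilon(c)\ge1/(p_1p_2)>1/(p^*)^2$, a contradiction. Existence follows from Lemma 3.1. $\blacksquare$

## References

Anderson, S. P., and R. Renault (1999). Pricing, product diversity, and search costs: A Bertrand–Chamberlin–Diamond model. *RAND Journal of Economics* 30, 719–735.

Armstrong, M. (2017). Ordered consumer search. *Journal of the European Economic Association* 15, 989–1024.

Armstrong, M., J. Vickers, and J. Zhou (2009). Prominence and consumer search. *RAND Journal of Economics* 40, 209–233.

Armstrong, M., and J. Zhou (2011). Paying for prominence. *Economic Journal* 121, F368–F395.

Au, P. H., and M. Whitmeyer (2023). Attraction versus persuasion: Information provision in search markets. *Journal of Political Economy* 131, 202–245. arXiv:1802.09396.

Au, P. H., and M. Whitmeyer (2024). Attraction via prices and information. arXiv:2402.11754.

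Bagnoli, M., and T. Bergstrom (2005). Log-concave probability and its applications. *Economic Theory* 26, 445–469.

Berestycki, H., and L. Nirenberg (1991). On the method of moving planes and the sliding method. *Boletim da Sociedade Brasileira de Matemática* 22, 1–37.

Caplin, A., and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. *Econometrica* 59, 25–59.

Choi, M., A. Y. Dai, and K. Kim (2018). Consumer search and price competition. *Econometrica* 86, 1257–1281, and supplement.

Dasgupta, P., and E. Maskin (1986). The existence of equilibrium in discontinuous economic games, I: Theory. *Review of Economic Studies* 53, 1–26.

Ding, Y., and T. Zhang (2018). Price-directed consumer search. *International Journal of Industrial Organization* 58, 106–135.

Friedler, O., H. Fu, A. Karlin, and A. Tang (2025). Price stability and improved buyer utility with presentation design: A theoretical study of the Amazon Buy Box. arXiv:2504.14793.

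Haan, M. A., J. L. Moraga-González, and V. Petrikaitė (2018). A model of directed consumer search. *International Journal of Industrial Organization* 61, 223–255.

Kleinberg, R., B. Waggoner, and E. G. Weyl (2016). Descending price optimally coordinates search. *Proceedings of the ACM Conference on Economics and Computation*.

Li, Y. (2026). Equilibrium existence in oligopoly pricing and consumer search. arXiv:2610.34578.

Nash, J. (1951). Non-cooperative games. *Annals of Mathematics* 54, 286–295.

Obradovits, M., and P. Plaickner (2022). Price-directed search, product differentiation and competition. University of Innsbruck Working Paper 2022-14.

Perloff, J. M., and S. C. Salop (1985). Equilibrium with product differentiation. *Review of Economic Studies* 52, 107–120.

Quint, D. (2014). Imperfect competition with complements and substitutes. *Journal of Economic Theory* 152, 266–290.

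Weitzman, M. L. (1979). Optimal search for the best alternative. *Econometrica* 47, 641–654.

Wolinsky, A. (1986). True monopolistic competition as a result of imperfect information. *Quarterly Journal of Economics* 101, 493–511.
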